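# Order-Tight Guarantees for Network Revenue Management with Multi-unit Requests

Claude

*Autonomous unpublished manuscript*

**Abstract.** In network revenue management with at most $L$ resources per request, an online policy can earn a $1/(1+L)$ fraction of the fluid LP value when each request takes one unit of each resource it uses. When a request may take up to $M$ units, the guarantee of Ma, Rusmevichientong, Sumida and Topaloglu (2020) falls to $1/(1+(2M-1)L)$. We determine the correct dependence on $M$. For all $L\ge4$ and $1\le M\le 2^L$, the worst-case ratio between the LP value and the reward of the best online policy is
$$\Theta\Big(L+\min\Big\{\frac{LM}{\log L},\ \frac{L^2\log (LM)}{\log\log L}\Big\}\Big).$$
Multi-unit requests thus cost only a constant factor up to $M=\log L$. The loss then grows linearly in $M$, and once $M$ is slightly larger than $L$ it grows only logarithmically. Our policies run in polynomial time, and their guarantees hold for every $M$. We also obtain the ratio $O(L^2\log(Lm)/\log\log L)$ for arbitrary real consumptions on $m$ resources.

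## 1. Introduction

Airlines, hotels and computing platforms sell bundles of limited resources to customers who arrive over time. Each request must be answered on arrival, using only a forecast of later demand. Requests often differ in how much of each resource they need, as in the following two formulations.

**Network revenue management with group bookings.** An airline has a fixed number of seats on each flight leg. A request names an itinerary of at most $L$ legs, asks for up to $M$ seats on each, and offers a fare. It must be accepted or rejected as a whole.

**Prophet inequalities for sparse packing programs.** The columns of a packing integer program are drawn independently from known distributions and revealed one at a time. Each column has at most $L$ nonzero entries, and its variable must be fixed when it appears.

In both formulations, selling one unit of a resource can exclude a later request that needs all of it. The known guarantees of order $1/L$ rule this out by assumption. They require either unit consumption (Ma et al. 2020, Ma et al. 2024) or that no request take more than half of any capacity (Dütting et al. 2020). We study what is achievable with neither assumption.

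### 1.1. Scope of this Paper

Requests are independent across periods, and their distributions are known and may vary over time. Capacities are arbitrary positive integers. The benchmark is the fluid LP, which enforces capacities only in expectation. Its value is at least the expected hindsight optimum, so our guarantees also hold against a prophet and against the optimal dynamic program.

Let $\Gamma(L,M)$ be the supremum, over all instances, of the LP value divided by the expected reward of the best online policy. The best possible guarantee relative to the LP is then $1/\Gamma(L,M)$. Throughout, $L\ge4$, $\log$ has base 2, and hidden constants are absolute.

### 1.2. Contribution of this Paper

We determine $\Gamma(L,M)$ up to a constant factor for all $M\le2^L$. To our knowledge, the best earlier policies lost a factor of $1+(2M-1)L$ (Ma et al. 2020, stated against the optimal policy) or a factor exponential in $L$ (Section 2.5). Earlier lower bounds were linear in $L$.

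*Table 1. Worst-case loss, with $M^*=L\log^2L/\log\log L$.*

| Range of $M$ | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $1\le M\le\log L$ | $\Omega(L)$ | $O(LM)$ | $\Theta(L)$ |
| $\log L\le M\le M^*$ | $\Omega(L)$ | $O(LM)$ | $\Theta(LM/\log L)$ |
| $M^*\le M\le2^L$ | $\Omega(L)$ | $O(LM)$ | $\Theta(L^2\log M/\log\log L)$ |

**Policies.** Theorem 1 improves the dependence on $M$ from linear to logarithmic. For small $M$, it improves the bound $O(LM)$ by a factor of order $\min\{M,\log L\}$.

**Hard instances.** Theorem 2 shows that every factor in Table 1 is needed, including $L^2$ and $\log\log L$. Corollary 1 shows that a superlinear loss in $L$ is unavoidable even against the prophet.

**Limits of the result.** We have not optimized constants, and the lower-bound constant is very small. For $M>2^L$ our policies keep their guarantees, but we do not claim that these are tight.

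### 1.3. Roadmap

Section 2 gives the model, the main ideas and related work. Section 3 presents the policies and Section 4 the hard instances. Section 5 gives two extensions and Section 6 concludes. The lemmas are proved in the appendix.

## 2. Problem Formulation, New Techniques

### 2.1. Problem Formulation

An instance $\mathcal H$ has resources $i=1,\dots,m$ with capacities $c_i$, and periods $t=1,\dots,T$. Period $t$ has its own finite set $E_t$ of possible requests. At most one of them arrives, and $e\in E_t$ does so with probability $p_e$, independently of other periods.

Request $e$ has reward $v_e>0$ and needs $a_{ie}\in\{0,1,\dots,M\}$ units of resource $i$, where $a_{ie}\le c_i$. It *uses* $i$ if $a_{ie}>0$, and it uses at most $L$ resources. An online policy accepts or rejects each arrival immediately and may never exceed a capacity.

Let $\mathrm{ON}(\mathcal H)$ be the largest expected reward of an online policy, and let $\mathrm{OFF}(\mathcal H)$ be the expected hindsight optimum. The fluid LP is
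$$\mathrm{LP}(\mathcal H)=\max\Big\{\sum_e v_ex_e:\ \sum_e a_{ie}x_e\le c_i\ \ \forall i,\quad 0\le x_e\le p_e\ \ \forall e\Big\}.$$
We have $\mathrm{ON}\le\mathrm{OFF}\le\mathrm{LP}$ and $\Gamma(L,M)=\sup_{\mathcal H}\mathrm{LP}(\mathcal H)/\mathrm{ON}(\mathcal H)$.

### 2.2. Reduction to Pairwise Conflicts

Fix an optimal LP solution $x$ and discard the requests with $x_e=0$. For a set $F$ of requests, its *mass* is $\sum_{e\in F}x_e$ and its *value* is $V(F)=\sum_{e\in F}v_ex_e$.

Request $f$ is *big* on $i$ if $a_{if}>c_i/2$. A resource is *scarce* if some request is big on it, in which case $c_i<2M$. The LP constraints give
$$\sum_{f\text{ big on }i}x_f\le2\quad\text{for every }i,\qquad\qquad \sum_{e\text{ uses }i}x_e\le2M\quad\text{for every scarce }i.\tag{1}$$

For distinct requests, write $e\to f$ if $f$ is big on a resource that $e$ uses. By (1),
$$\sum_{f:\,e\to f}x_f\le2L\qquad\text{for every }e.\tag{2}$$

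Distinct requests $e$ and $f$ *conflict* if $e\to f$, if $f\to e$, or if they belong to the same period. A set $F$ has *degree at most $D$* if, for each $f\in F$, the set consisting of $f$ and the members of $F$ that conflict with it has mass at most $D$.

Our policies mark a conflict-free set of arrivals and accept each marked request that fits. Any remaining capacity problem involves only consumptions of at most half a capacity, and Markov's inequality controls those.

### 2.3. New Techniques for the Policy

Offline, one can sample each request with probability about $x_e/L$ and resolve conflicts in favor of the higher reward. This earns $\Omega(\mathrm{LP}/L)$. Online, the low-reward request may arrive first.

We show that the offline *distribution* can nevertheless be reproduced online when the degree is $O(L\log L)$. Conditioning on all other periods raises the probability that a request is chosen by at most a factor $e^{O(D/L)}$. The request arrives about $L$ times more often than it is sampled, and this surplus pays for the increase.

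To reduce the degree, we group rewards into classes by powers of $\log L$. Each resource has a window of $O(\log(LM)/\log\log L)$ classes that are dangerous to it. Requests below the window carry little value in total. Requests above it earn as much as the big requests they may block. Opening a sparse random set of classes leaves most windows empty.

**Comparison to Aminian et al. (2026).** Their stationary contention resolution schemes implement a target distribution by a "simulate-then-replace" procedure, which works when conditional inclusion probabilities are at most arrival probabilities. Algorithm 1 uses their procedure. What we add is the bound on these conditional probabilities for the greedy offline distribution, together with the degree reduction.

### 2.4. New Techniques for the Hard Instances

We place many copies of an instance in consecutive stages and give each stage a pool of extra resources. A request takes single units from random members of its own pool, and takes whole random members of every earlier pool. Earning reward in one stage therefore spoils the later ones.

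One potential function measures this effect: the product of the untouched fractions of all pools. Each application of the construction can multiply the gap by $\Omega(L)$ while adding only $O(L)$ resources per request. Two applications match our policies.

### 2.5. Further Related Work

**Unit or small consumption.** For $M=1$, Ma et al. (2024) obtain $1/(1+L)$ against the LP and prove it tight when $L$ is a prime power. Fotakis et al. (2025) obtain better ratios when capacities are larger. When no request exceeds half a capacity, Dütting et al. (2020) give an $8L$-competitive prophet inequality, and Kesselheim et al. (2018) treat random-order arrivals.

**Contention resolution for knapsacks.** Feldman et al. (2021) and Adamczyk and Włodarczyk (2018) decide at random whether each knapsack serves big or small elements. This costs a constant factor per knapsack. It gives a loss of $2^{O(L)}$ here, independent of $M$.

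**Offline sparse packing.** Bansal et al. (2012) obtain an $O(L)$-approximation by sampling and alteration. We use that method in Lemma 2 and Corollary 1.

**Other online models.** Choosing a reward class at random is the classify-and-select method of Awerbuch et al. (1994). Göbel et al. (2014) use it for online independent set in graphs with one-sided degree bounds similar to (2). Chan et al. (2017) and Naori and Raz (2019) combine nearly full and tiny demands to prove linear lower bounds in other arrival models.

## 3. Online Policies

### 3.1. Reproducing an Offline Distribution

Let $F$ have degree at most $D$, and set
$$\rho=\min\Big\{\frac1{14L},\ \frac{\ln L}{2D}\Big\}.$$
Order $F$ by non-increasing reward, with ties broken in a fixed way. In this subsection and its proofs, "precedes" refers to this order and not to time.

Form a sample $K$ that contains each $e\in F$ independently with probability $\rho x_e$. Scan $K$ in order, keeping each request that conflicts with none kept so far. Let $\mu$ be the distribution of the kept set.

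**Lemma 1.** *If $I\subseteq F$ is conflict-free and $f\in F\setminus I$, then $\mu(I)>0$ and $\mu(I\cup\{f\})\le x_f\,\mu(I)$.*

The proof, in Appendix A.1, also gives a product formula for $\mu$. The following policy therefore needs only polynomially many arithmetic operations.

**Algorithm 1.**

1. Before the first period, draw $I\sim\mu$.
2. In each period $t$, delete from $I$ its member of $E_t$, if it has one. For $e\in E_t\cap F$, put
$$\pi(e)=\frac{\mu(I\cup\{e\})}{\mu(I)+\sum_{f\in E_t\cap F}\mu(I\cup\{f\})}.$$
3. If $e\in E_t\cap F$ arrives, mark it with probability $\pi(e)/p_e$. Add a marked request to $I$, and accept it if it fits in the remaining capacity. Reject all other arrivals.

Lemma 1 gives $\pi(e)\le x_e\le p_e$, so Step 3 is well defined.

**Lemma 2.** *If $F$ has degree at most $D$, Algorithm 1 earns in expectation at least*
$$\frac{V(F)}{\max\{28L,\ 4D/\ln L\}}.$$

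The proof is in Appendix A.2.

### 3.2. Reducing the Degree

Let $F_0$ be a set of requests, and let $B\ge1$. Suppose that on every scarce resource, the members of $F_0$ that use it have mass at most $2B$. Define
$$\beta=\log L,\qquad J=\Big\lceil\frac{\log(4LB)}{\log\log L}\Big\rceil+1,\qquad \psi_i=\sum_{f\in F_0\text{ big on }i}v_fx_f.$$
The *class* of a positive number $v$ is $\lfloor\log_\beta v\rfloor$, and the class of a request is the class of its reward. The *window* $W_i$ is the set of classes of numbers in $[\psi_i/(4LB),\psi_i)$. It contains at most $J$ classes and is empty if $\psi_i=0$.

**Algorithm 2.**

1. Let $F_1$ consist of the $e\in F_0$ with $v_e\ge\psi_i/(4LB)$ for every resource $i$ that $e$ uses.
2. Open each class independently with probability $1/(2LJ)$. Let $F_2$ consist of the $f\in F_1$ such that the class of $f$ is open and, for every $i$ on which $f$ is big, no other class in $W_i$ is open.
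3. Let $F_3$ consist of the $f\in F_2$ with $\sum_{e\in F_2:\,e\to f}x_e\le4L\beta$.

Step 2 only needs coins for classes that contain a request or lie in a window.

**Lemma 3.** *The set $F_3$ always has degree at most $6L\log L$, and $\mathbb E[V(F_3)]\ge V(F_0)/(16LJ)$.*

The proof is in Appendix A.3.

### 3.3. Proof of the Guarantee

**Theorem 1.** *For all $L\ge4$ and $M\ge1$, a polynomial-time online policy earns at least $\mathrm{LP}/\alpha$ in expectation, where*
$$\alpha=\min\Big\{\max\Big\{28L,\frac{12LM}{\ln L}\Big\},\ \ 560L^2\Big(\Big\lceil\frac{\log(4LM)}{\log\log L}\Big\rceil+1\Big)\Big\}.$$

*Proof.* Conflicting requests share a period or a scarce resource. By (1), the set of all requests therefore has degree at most $2LM+1\le3LM$. Lemma 2 gives the first bound.

For the second bound, run Algorithm 2 on all requests with $B=M$, and then run Algorithm 1 on $F_3$. With $D=6L\log L$ we have $4D/\ln L=24L/\ln2\le35L$. By Lemmas 2 and 3, the expected reward is at least $\mathrm{LP}/(35L\cdot16LJ)$. ∎

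## 4. Matching Hard Instances

### 4.1. An Amplification Step

Call an instance *saturated* if $x=p$ is feasible for its LP, so that $\mathrm{LP}=\sum_ep_ev_e$. Let $\Lambda=\sum_ep_e$ be its expected number of arrivals, and let $v_{\max}$ be its largest reward. Its *spread* is $S=\Lambda v_{\max}$.

Fix a constant $q_0\ge12$ such that $q^3\exp(-q^{1/4}/8)\le1$ for all $q\ge q_0$.

**Lemma 4.** *Let $q\ge q_0$, $1\le N\le q/12$ and $R\ge2$ be integers. Let $\mathcal H$ be a saturated instance with consumptions at most $M$, spread $S$, LP value $Q\le q^2$, and $\mathrm{ON}(\mathcal H)\le1$. Then there is a saturated instance $\mathcal H'$ with consumptions at most $M$ such that:*

1. *the maximum number of resources per request grows by at most $2q$;*
2. *$\mathrm{LP}(\mathcal H')=NQ$, and the spread of $\mathcal H'$ is at most $2R^{N-1}S$;*
3. *the online optimum satisfies*
$$\mathrm{ON}(\mathcal H')\le4+\frac{4\ln q}{M}\Big(Q+\frac S{\sqrt q}\Big)+\frac{48S\ln q}{qR}.\tag{3}$$

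The construction and proof are in Appendix B.

### 4.2. Proof of Tightness

**Theorem 2.** *For all $L\ge4$ and $1\le M\le2^L$,*
$$\Gamma(L,M)=\Theta\Big(L+\min\Big\{\frac{LM}{\log L},\ \frac{L^2\log(LM)}{\log\log L}\Big\}\Big).$$

*Proof.* Theorem 1 gives the upper bound. For the lower bound we may assume that $L$ exceeds a large constant, since otherwise the right side is bounded and $\Gamma\ge1$. Let $q$ be the largest even integer with $q\le L/6$.

*The base instance.* Let $\mathcal H_0$ have a $q\times q$ grid of resources of capacity 1. In each of $q/2$ periods, a request with reward 1 asks for a uniformly random row together with an independent, uniformly random column.

Each request uses $2q-1$ resources. The expected demand for a resource is $(q/2)(2q-1)/q^2<1$, so $\mathcal H_0$ is saturated and has $Q=S=q/2$. Any two requests share a resource, so $\mathrm{ON}(\mathcal H_0)=1$. This proves $\Gamma=\Omega(L)$.

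We will apply Lemma 4 at most twice, so every request will use fewer than $6q\le L$ resources.

*Case 1: $M\le q\ln q$.* Apply Lemma 4 to $\mathcal H_0$ with $N=\lfloor q/12\rfloor$. Take $R$ large enough that the last term of (3) is at most 1. The result has
$$\mathrm{LP}=\Big\lfloor\frac q{12}\Big\rfloor\frac q2,\qquad \mathrm{ON}\le5+\frac{4q\ln q}M\le\frac{9q\ln q}M.$$
Hence $\Gamma=\Omega(LM/\log L)$.

*Case 2: $M>q\ln q$.* Put $\lambda=\lceil\ln q\rceil$ and
$$N_1=\Big\lfloor\min\Big\{\frac M{q\ln q},\ \frac{\ln M}{2\ln\lambda},\ \frac q{12}\Big\}\Big\rfloor\ge1.$$
Apply Lemma 4 to $\mathcal H_0$ with $N=N_1$ and $R=\lambda$. By (3), the online optimum is at most $4+4+24=32$.

Divide all rewards by 32 and call the result $\mathcal H_1$. Then $\mathrm{ON}(\mathcal H_1)\le1$. Since $\lambda^{N_1}\le\sqrt M$, the LP value and spread of $\mathcal H_1$ satisfy
$$Q_1=\frac{N_1q}{64}\le\min\Big\{q^2,\frac M{64\ln q}\Big\},\qquad S_1\le\frac{q\lambda^{N_1-1}}{32}\le\frac{q\sqrt M}{32\ln q}.$$

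Now apply Lemma 4 to $\mathcal H_1$ with $N=\lfloor q/12\rfloor$, again taking $R$ large enough that the last term of (3) is at most 1. The result has
$$\mathrm{LP}=\Big\lfloor\frac q{12}\Big\rfloor\frac{N_1q}{64},\qquad \mathrm{ON}\le5+\frac1{16}+\frac18\sqrt{\frac qM}\le6.$$
Thus $\Gamma=\Omega(L^2N_1)$.

Because $q\le M\le2^L$, both $\ln M/(2\ln\lambda)$ and $q/12$ are $\Omega(\log(LM)/\log\log L)$. The remaining term in $N_1$ is $\Omega(M/(L\log L))$. This gives the claimed bound. ∎

**Corollary 1.** *For $M\le2^L$ there are instances with*
$$\frac{\mathrm{OFF}}{\mathrm{ON}}=\Omega\Big(\min\Big\{\frac M{\log L},\frac{L\log(LM)}{\log\log L}\Big\}\Big).$$
*In particular, without the half-capacity assumption there is no $O(L)$-competitive prophet inequality.*

*Proof.* By Theorem 2, it suffices to show that $\mathrm{OFF}\ge\mathrm{LP}/(8L)$ on every instance. Sample each arriving request $e$ with probability $x_e/(4Lp_e)$. Retain a sampled request if, on each resource it uses, the other sampled requests need at most half the capacity.

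The retained set is feasible. If some retained user of $i$ is not big on $i$, then the whole sample needs at most $c_i$ units of $i$. Otherwise at most one retained request uses $i$.

By Markov's inequality and independence across periods, a sampled request is retained with probability at least $1-L\cdot 2/(4L)=1/2$. ∎

## 5. Extensions

### 5.1. Arbitrary Consumptions

Lemmas 1–3 do not use integrality. This allows the number of resources to take the place of $M$.

**Proposition 1.** *With $m$ resources and arbitrary real consumptions $0\le a_{ie}\le c_i$, a polynomial-time policy earns at least $\mathrm{LP}/O(L^2\log(Lm)/\log\log L)$.*

*Proof.* The requests that are big on no resource form a set of degree at most 1. Lemma 2 earns a $1/(28L)$ fraction of their value.

The other requests have total mass at most $2m$, by the first inequality in (1). Algorithms 2 and 1 with $B=m$ earn a $1/(560L^2J)$ fraction of their value. One of the two sets holds at least half of the LP value, and we serve that set. ∎

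### 5.2. Requests with Several Options

Suppose a request can be served in any one of several listed ways, each with its own reward and consumption vector. The LP then has variables $x_{eo}$ with $\sum_ox_{eo}\le p_e$.

We use the standard random routing reduction, as described by Jiang et al. (2022). When $e$ arrives, select option $o$ with probability $x_{eo}/p_e$. The pairs $(e,o)$ then form an instance of our model with the same LP value. Theorem 1 and Proposition 1 therefore hold for multi-unit combinatorial allocation as well.

## 6. Concluding Remarks

We determined, up to a constant factor, the best guarantee against the fluid LP for network revenue management with $M\le2^L$. The linear loss in $M$ suffered by earlier policies is avoidable. For large $M$ in this range, the true loss is logarithmic in $M$ and quadratic in $L$.

Our results leave the corresponding order open for stationary arrivals, because the hard instances depend on the order of their stages. Against the prophet, Theorem 1 and Corollary 1 differ by a factor of order $L$.

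## References

- Adamczyk M, Włodarczyk M (2018) Random order contention resolution schemes. *FOCS*.
- Aminian MR, Niazadeh R, Nuti P (2026) Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532.
- Awerbuch B, Bartal Y, Fiat A, Rosén A (1994) Competitive non-preemptive call control. *SODA*.
- Bansal N, Korula N, Nagarajan V, Srinivasan A (2012) Solving packing integer programs via randomized rounding with alterations. *Theory of Computing* 8.
- Chan THH, Jiang SHC, Tang ZG, Wu X (2017) Online submodular maximization problem with vector packing constraint. *ESA*.
- Dütting P, Feldman M, Kesselheim T, Lucier B (2020) Prophet inequalities made easy: Stochastic optimization by pricing nonstochastic inputs. *SIAM J. Comput.* 49(3).
- Feldman M, Svensson O, Zenklusen R (2021) Online contention resolution schemes with applications to Bayesian selection problems. *SIAM J. Comput.* 50(2).
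- Fotakis D, Platanos C, Tolias T (2025) Online resource allocation via static bundle pricing. arXiv:2512.16570.
- Göbel O, Hoefer M, Kesselheim T, Schleiden T, Vöcking B (2014) Online independent set beyond the worst-case: Secretaries, prophets, and periods. *ICALP*.
- Hoeffding W (1963) Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.
- Jiang J, Ma W, Zhang J (2022) Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. *SODA*. Full version: arXiv:2107.02058.
- Kesselheim T, Radke K, Tönnis A, Vöcking B (2018) Primal beats dual on online packing LPs in the random-order model. *SIAM J. Comput.* 47(5).
- Ma W, MacRury C, Zhang J (2024) Online contention resolution schemes for network revenue management and combinatorial auctions. arXiv:2403.05378.
- Ma Y, Rusmevichientong P, Sumida M, Topaloglu H (2020) An approximation algorithm for network revenue management under nonstationary arrivals. *Oper. Res.* 68(3):834–855.
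- Naori D, Raz D (2019) Online multidimensional packing problems in the random-order model. arXiv:1907.00605.

## Appendix A. Proofs in Section 3

### A.1. Proof of Lemma 1

For a conflict-free set $I$, let $A(I)$ be the set of $e\in F\setminus I$ that conflict with no preceding member of $I$. The scan returns $I$ exactly when $I\subseteq K$ and $A(I)\cap K=\emptyset$. Hence
$$\mu(I)=\prod_{e\in I}\rho x_e\prod_{e\in A(I)}(1-\rho x_e)>0.$$

If $I\cup\{f\}$ contains a conflict, its probability is 0 and there is nothing to prove. Otherwise $A(I\cup\{f\})=A(I)\setminus X$, where $X\subseteq A(I)$ consists of $f$ and some requests that conflict with $f$. The mass of $X$ is at most $D$.

Since $(1-y)^{-1}\le\exp(2y)$ for $0\le y\le1/2$,
$$\frac{\mu(I\cup\{f\})}{\mu(I)}=\rho x_f\prod_{e\in X}(1-\rho x_e)^{-1}\le\rho x_f\exp(2\rho D)\le\rho L\,x_f\le x_f.\qquad∎$$

### A.2. Proof of Lemma 2

*The marked set has distribution $\mu$.* Suppose $I\sim\mu$ at the start of period $t$. This set is independent of the arrival in period $t$, and it contains at most one member of $E_t$.

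Under $\mu$, given $I\setminus E_t$, that member is $e$ with probability $\pi(e)$. The algorithm deletes it and then inserts $e$ with probability $p_e\cdot\pi(e)/p_e=\pi(e)$. So $I\sim\mu$ at the end of the period as well. After period $T$, every initial member has been deleted, and $I$ is exactly the marked set.

*Safe requests are accepted.* Call a member $e$ of the final set $I$ *safe* if
$$\sum_{f\in I\setminus\{e\}}a_{if}\le c_i/2\quad\text{for every resource }i\text{ that }e\text{ uses}.$$
If $e$ is big on $i$, no other member of $I$ uses $i$, because $I$ is conflict-free. If $e$ is not big on $i$, safety leaves enough room for it. Thus every safe request is accepted.

*Most of the sampled value is safe.* Safety depends only on $I$, so we may compute its probability in the process that defines $\mu$. Let $U_e$ be the mass of the members of $F$ that precede $e$ and conflict with it.

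Request $e$ is kept and safe if three events occur:

- $e\in K$;
- no preceding request that conflicts with $e$ lies in $K$;
- $K\setminus\{e\}$ needs at most $c_i/2$ units of each resource $i$ that $e$ uses.

The first event is independent of the other two. The second fails with probability at most $\rho U_e$. By Markov's inequality and the LP constraints, the third fails with probability at most $2\rho L$. The expected reward is therefore at least
$$\sum_{e\in F}\rho x_ev_e\,(1-\rho U_e-2\rho L).\tag{4}$$

Requests in the period of $e$ contribute at most 1 to $U_e$. By (2), requests $f$ with $e\to f$ contribute at most $2L$. Every other contributing request $f$ has $f\to e$ and $v_f\ge v_e$. Applying (2) to $f$ gives
$$\sum_{e\in F}x_ev_e\sum_{\substack{f\in F:\ f\to e\\ v_f\ge v_e}}x_f\ \le\ \sum_{f\in F}x_fv_f\sum_{e:\,f\to e}x_e\ \le\ 2L\,V(F).$$
Hence $\sum_{e\in F}x_ev_eU_e\le(4L+1)V(F)$. It follows that (4) is at least
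$$\rho\big(1-\rho(6L+1)\big)V(F)\ge\rho V(F)/2.$$
Finally, $2/\rho=\max\{28L,4D/\ln L\}$. ∎

### A.3. Proof of Lemma 3

*Step 1.* Only scarce resources have $\psi_i>0$. The requests removed on account of resource $i$ have total value at most $2B\cdot\psi_i/(4LB)$. Since $\sum_i\psi_i\le L\,V(F_0)$, we get $V(F_1)\ge V(F_0)/2$.

*Step 2.* A request in $F_1$ enters $F_2$ if its own class is open and at most $LJ$ specified other classes are closed. This has probability at least $\frac1{2LJ}\cdot\frac12$. So $\mathbb E[V(F_2)]\ge V(F_0)/(8LJ)$.

*Step 3.* Fix the open classes. We claim that for every $e\in F_2$ and every resource $i$ that $e$ uses,
$$\sum_{f\in F_2\text{ big on }i}v_fx_f\le2\beta v_e.\tag{5}$$

If $v_e\ge\psi_i$, this follows from the definition of $\psi_i$. Otherwise, because $e\in F_1$, the class of $e$ lies in $W_i$, and this class is open. Every $f\in F_2$ that is big on $i$ must then have the same class as $e$. Thus $v_f\le\beta v_e$, and (5) follows from the first inequality in (1).

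Multiplying (5) by $x_e$ and summing over $e$ and $i$ yields
$$\sum_{f\in F_2}v_fx_f\sum_{e\in F_2:\,e\to f}x_e\le2L\beta\,V(F_2).$$
Step 3 therefore removes at most half the value of $F_2$. This proves the bound on $\mathbb E[V(F_3)]$.

For $f\in F_3$, the requests $e\in F_3$ with $e\to f$ have mass at most $4L\beta$. Those with $f\to e$ have mass at most $2L$. The period of $f$, including $f$ itself, has mass at most 1. Since $\beta\ge2$, the total is at most $6L\beta$. ∎

## Appendix B. Proof of Lemma 4

### B.1. Construction

Let $\Lambda$ and $v_{\max}$ refer to $\mathcal H$. Define
$$b=\Big\lfloor\frac qN\Big\rfloor\ge12,\qquad d_e=\Big\lceil\max\Big\{\frac{qv_e}{v_{\max}},\sqrt q\Big\}\Big\rceil\le q,$$
$$\Delta=\sum_ep_ed_e,\qquad \nu=\frac{2\Delta}M+\frac{4b\Lambda}R.$$
Since $d_e\le2(qv_e/v_{\max}+\sqrt q)$, we have
$$\nu v_{\max}\le\frac{4q}M\Big(Q+\frac S{\sqrt q}\Big)+\frac{4bS}R.\tag{6}$$

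Choose an integer $g\ge\max\{v_{\max},q/\nu\}$. For $j=1,\dots,N$, put $g_j=gR^{N-j}$ and $n_j=\lceil\nu g_j\rceil$. Then $q\le n_j\le2\nu g_j$.

The instance $\mathcal H'$ has $N$ consecutive stages. Stage $j$ runs $g_j$ independent copies of $\mathcal H$, one after another. Each copy has its own resources, and its rewards are divided by $g_j$. There is also a *pool* $j$ of $n_j$ new resources, each of capacity $M$.

When request $e$ arrives in a copy in stage $j$, it needs its original resources and also:

- one unit of each member of a uniformly random $d_e$-subset of pool $j$;
- all $M$ units of each member of a uniformly random $b$-subset of pool $j'$, for every $j'<j$.

These subsets are drawn independently and revealed on arrival. Formally, each choice of subsets is a separate request, and these requests share the probability $p_e$ equally.

### B.2. Saturation and Parts 1 and 2

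A request uses at most $q+b(N-1)\le2q$ new resources, which proves part 1.

Since $\sum_{j'>j}g_{j'}\le2g_j/R$, the expected demand for a member of pool $j$ is at most
$$\frac{g_j\Delta}{n_j}+M\cdot\frac{2b\Lambda g_j}{Rn_j}\le\frac M2+\frac M2.$$
The expected demands for the other resources are unchanged. So $\mathcal H'$ is saturated.

Each stage contributes $Q$ to the LP value. The expected number of arrivals is at most $2gR^{N-1}\Lambda$, and the largest reward is $v_{\max}/g$. This proves part 2.

### B.3. Part 3

Fix an online policy. A member of pool $j$ is *untouched* if no accepted request of stage $j$ has taken a unit from it. Let $z_j$ be the current untouched fraction of pool $j$, and define
$$\Phi=\prod_{j=1}^Nz_j,\qquad\theta=q^{-3/b}\ge q^{-1/4}.$$
The potential $\Phi$ starts at 1 and never increases. Let $\sigma$ be the first period at whose end $\Phi<\theta$, and let $j^*$ be its stage. Set $\sigma=\infty$ if there is no such period.

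Suppose request $e$ arrives in stage $j$, and let $X$ be the number of untouched members in its $d_e$-subset. Call the arrival *typical* if $X\ge d_ez_j/2$.

We split the policy's reward into five parts. We will use twice that all arrivals together have expected reward $NQ\le q^3$.

**(a) Typical arrivals before period $\sigma$.** Accepting such an arrival earns $v_e/g_j$ and lowers $z_j$ by $X/n_j$. It therefore raises $\ln(1/\Phi)$ by at least
$$\frac X{n_jz_j}\ge\frac{d_e}{2n_j}\ge\frac q{4\nu v_{\max}}\cdot\frac{v_e}{g_j}.$$
The total increase before period $\sigma$ is at most $\ln(1/\theta)=3\ln q/b$. By (6) and $b\ge12$, the reward from these arrivals is always at most
$$\frac{12\nu v_{\max}\ln q}{bq}\le\frac{4\ln q}M\Big(Q+\frac S{\sqrt q}\Big)+\frac{48S\ln q}{qR}.$$

**(b) Atypical arrivals before period $\sigma$.** Condition on any history with $\Phi\ge\theta$ and on the arriving request $e$. Then $X$ is hypergeometric with mean $d_ez_j\ge\sqrt q\,\theta\ge q^{1/4}$.

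Sampling without replacement obeys the Chernoff bound $\Pr[X<\mathbb EX/2]\le\exp(-\mathbb EX/8)$, by Hoeffding (1963, Theorem 4). These arrivals thus contribute at most $q^3\exp(-q^{1/4}/8)\le1$ in expectation.

**(c) Period $\sigma$.** One period yields at most $v_{\max}/g\le1$.

**(d) The rest of stage $j^*$.** Condition on the history through period $\sigma$, and fix one copy of $\mathcal H$ in stage $j^*$. An online policy for $\mathcal H$ can imitate the given policy on the remaining periods of this copy. It rejects all earlier arrivals, and it generates the other copies and the pool subsets as internal randomness.

Since $\mathrm{ON}(\mathcal H)\le1$, the copy yields at most $1/g_{j^*}$ in conditional expectation. The $g_{j^*}$ copies together yield at most 1.

**(e) Stages after $j^*$.** A request in such a stage fits only if its $b$-subsets of pools $1,\dots,j^*$ are entirely untouched. Given the history and $e$, this has probability at most
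$$\prod_{j\le j^*}z_j^{\,b}<\theta^b=q^{-3}.$$
These stages therefore contribute at most 1 in expectation.

Adding (a)–(e) gives (3). ∎
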